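\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,bm,slashed}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[4]
\begin{document}

\title{Destructive interference of the toponium $\eta_t$
       with the $W^+W^-$ continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by proposals to look for the toponium $\eta_t$ in diboson
events at the HL-LHC, we calculate how its yield is changed by
interference with the gluon-fusion continuum. The continuum has an
absorptive part because a $W$ or $Z^0$ boson can decay into the light
quarks of the loop, and we obtain this part in closed form. Its
interference with $\eta_t\to W^+W^-$ is destructive at every angle. It
removes $2.9\times10^{-4}$ $W$ pairs per produced $\eta_t$, whatever the
wave function and width of the toponium, which is three to seven times
the branching ratio for our inputs. At leading order, with Coulomb
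exchange resummed, the expected excess of tens of dilepton events becomes
a deficit of about $70$ to $130$ events. The $Z^0Z^0$ and $Z^0\gamma$
channels also show deficits, while $Z^0H$ suffers no such loss.
\end{abstract}
\maketitle

The top quark decays in about the time that a $t\bar t$ pair needs to
complete one Coulomb orbit. Its bound states therefore appear only as a
broad enhancement at the $t\bar t$ threshold \cite{FK}. The CMS and ATLAS
experiments have observed such an enhancement \cite{CMS,ATLAS}, and it is
compatible with the color-singlet $^1S_0$ toponium $\eta_t$. A natural
next question is whether this state can be seen in channels where its
constituents annihilate.

Earlier work on this question falls into three groups.
(a)
The lowest-order annihilation widths have long been known \cite{Barger}.
Yang {\it et al.} \cite{Yang1} multiplied the branching ratios by a sample
of $N_{\eta_t}=2\times10^7$ mesons. With
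${\cal B}r(\eta_t\to W^+W^-)=3.25\times10^{-5}$ they predicted about $30$
dilepton events, and they also predicted over $200$ $\ell^+\ell^-H$ events.
Other estimates of the $W^+W^-$ branching ratio lie between
$4.2\times10^{-5}$ and $2.9\times10^{-4}$ \cite{Bai,Yang2}, depending on
the wave function.
(b)
One-loop QCD corrections to the electroweak annihilation widths were
given in Ref.~\cite{KP}, and the two-loop correction for $Z^0H$ in
Ref.~\cite{Jia}.
(c)
The toponium amplitude has been added coherently to the continuum for
$gg\to\gamma\gamma$ \cite{KY,Chen} and $gg\to Z^0\gamma$ \cite{KKS},
where the main effect is a kink in the mass spectrum. To our knowledge
this has not been done for $W^+W^-$, $Z^0Z^0$ or $Z^0H$.

A production rate times a branching ratio misses part of the yield of a
resonance when the continuum has an absorptive part. This is familiar
from Higgs physics \cite{DS,JSY,CCHL}. For $\gamma\gamma$ with massless
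light quarks, the relevant absorptive part starts at two loops \cite{DS}.
We show that for $W^+W^-$ it is present at one loop, and that its effect
exceeds the direct $\eta_t$ signal. The one-loop continuum amplitudes are
known \cite{GvdB,BDK}, and for $Z^0\gamma$ the effect is implicit in the
numerical amplitude of Ref.~\cite{KKS}. We derive the required component
directly from its cuts, which fixes its sign relative to the toponium and
leads to elementary formulas.

We first state the results. Let $m=m_t$, $E=\sqrt{\hat s}-2m$,
$x_j=m_j^2/4m^2$ and $\beta_V=\sqrt{1-4x_V}$. The hard amplitudes are
taken at leading order in $\alpha_s$, and Coulomb exchange is summed to
all orders. The five light quarks are massless, the final bosons are on
shell, and corrections of order $E/m$ and $\Gamma_t/m$ are dropped. The
partial widths are $\Gamma_i=c_i|R_S(0)|^2/4m^2$, where $R_S(0)$ is the
radial wave function at the origin and \cite{Barger,Yang1}
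\begin{gather}
c_{WW}=\frac{3\alpha_W^2}{2\beta_W},\qquad
c_{ZZ}=\frac{3\alpha_Z^2(1+v_t^2)^2\beta_Z^3}{16(1+\beta_Z^2)^2},\qquad
c_{Z\gamma}=\frac23\alpha_{\rm em}\alpha_Zv_t^2(1-x_Z),\nonumber\\
c_{\gamma\gamma}=\frac{64}{27}\alpha_{\rm em}^2,\qquad
c_{ZH}=\frac{3\alpha_Z^2}{64x_Z^2}
\big[(1-x_Z-x_H)^2-4x_Zx_H\big]^{3/2}.
\label{eq:c}
\end{gather}
Here $\alpha_W=\alpha_{\rm em}/\sin^2\theta_W$,
$\alpha_Z=\alpha_W/\cos^2\theta_W$ and $v_q=2T^3_q-4Q_q\sin^2\theta_W$.

Let ${\cal G}(z)$ be $4\pi/m^2$ times the color-singlet Green function at
the origin. It obeys ${\cal G}(z^*)={\cal G}(z)^*$, and its ground-state
pole term is $|R_S(0)|^2/[m^2(E_1-z)]$. The spectrum of color-singlet
$^1S_0$ top pairs is
\begin{equation}
\frac{d\sigma_{t\bar t}}{dE}={\cal L}\,{\rm Im}\,{\cal G},\qquad
{\cal G}\equiv{\cal G}(E+i\Gamma_t),
\label{eq:tt}
\end{equation}
where the slowly varying factor ${\cal L}$ contains the gluon luminosity.
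We will show that the spectrum of the final state $i$ is
\begin{equation}
\frac{d\sigma_i}{dE}=\frac{c_i}{8}\,{\cal L}\,
\Big[|{\cal G}|^2+2A_i\,{\rm Re}\,{\cal G}-2b_i\,{\rm Im}\,{\cal G}\Big]
+(\text{terms without }{\cal G}),
\label{eq:spectrum}
\end{equation}
where $A_i$ is a real constant and
\begin{gather}
b_{WW}=2\beta_W^2\,\omega(\beta_W),\qquad
b_{ZZ}=\frac{n_{ZZ}}{2}(1+\beta_Z^2)\,\omega(\beta_Z),\nonumber\\
b_{Z\gamma}=\frac{n_{Z\gamma}}{2}(1-x_Z)\,
\omega\Big(\frac{1-x_Z}{1+x_Z}\Big),\qquad
b_{\gamma\gamma}=b_{ZH}=0,
\label{eq:b}\\
\omega(\beta)=\frac43+\frac23\ln\frac{1-\beta^2}{4\beta^2}
+\Big(1+\frac{1}{3\beta^2}\Big)
\Big(\frac{1}{2\beta}\ln\frac{1+\beta}{1-\beta}-1\Big).
\label{eq:omega}
\end{gather}
The sums $n_{ZZ}=\sum_q(1+v_q^2)/(1+v_t^2)$ and
$n_{Z\gamma}=\sum_qQ_qv_q/(Q_tv_t)$ run over the five light flavors. The
function $\omega$ is positive for $0<\beta<1$ and vanishes as $\beta\to1$.

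There are two consequences. First, the last term in the bracket of
Eq.(\ref{eq:spectrum}) is a negative copy of the $t\bar t$ spectrum,
\begin{equation}
d\sigma_i^{\rm abs}=-\epsilon_i\,d\sigma_{t\bar t},\qquad
\epsilon_i=\frac{c_ib_i}{4},\qquad
\epsilon_{WW}=\frac34\,\alpha_W^2\,\beta_W\,\omega(\beta_W).
\label{eq:eps}
\end{equation}
The fraction $\epsilon_i$ depends on neither the interquark potential nor
the top width. Second, the $\eta_t$ pole contributes to the spectrum a
term odd in $E-E_1$ and a Lorentzian. The Lorentzian contains
\begin{equation}
N_i=N_{\eta_t}\,\frac{c_i}{4}\,(\bar\rho-b_i),\qquad
\bar\rho={\rm Im}\,{\cal G}(E_1+i\Gamma_{\eta_t})
\label{eq:yield}
\end{equation}
events, where $\Gamma_{\eta_t}=2\Gamma_t$. The usual estimate
$N_{\eta_t}{\cal B}r_i$ follows if one sets $b_i=0$ and keeps in
$\bar\rho$ only the ground-state term
$\rho_1=|R_S(0)|^2/(m^2\Gamma_{\eta_t})$.

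The derivation has five steps. We treat two vector bosons and comment on
$Z^0H$ where it differs.

(a)
We begin with the amplitude that contains the toponium. In the
center-of-mass frame the gluons have momenta $p_{1,2}=m(1,0,0,\pm1)$ and
the bosons have $k_{3,4}=(E_{3,4},\pm k\bm n)$. With $C=\cos\theta$ and
$S=\sin\theta$, put $\bm n=(S,0,C)$, $\bm e_1=(C,0,-S)$ and
$\bm e_2=\hat{\bm y}$. Let $T$ be the amplitude for the real, normalized
polarization tensors
\begin{equation}
\bm\varepsilon_1\otimes\bm\varepsilon_2\to
\frac{\hat{\bm x}\otimes\hat{\bm y}-\hat{\bm y}\otimes\hat{\bm x}}{\sqrt2},
\qquad
\bm\varepsilon_3\otimes\bm\varepsilon_4\to
\frac{\bm e_1\otimes\bm e_2-\bm e_2\otimes\bm e_1}{\sqrt2}.
\label{eq:pol}
\end{equation}
The momenta and the product of these tensors are even under the
reflection $y\to-y$. Traces with one $\gamma_5$ are odd, so they do not
contribute to $T$. For electroweak vertices
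$\gamma^\mu(g_{Vj}-g_{Aj}\gamma_5)$, a massless loop is then proportional
to $\xi=g_{V3}g_{V4}+g_{A3}g_{A4}$. We remove from $T$ the common factor
$g_s^2\delta^{ab}/2$ and the top-quark value $\xi_t$. The light quarks
count as $n_i=\sum\xi_q/\xi_t$ Dirac fermions with unit vector couplings.
This gives the sums quoted above, and $n_{WW}=2$ for the two light
doublets.

The only color-singlet $S$ wave that couples to two gluons is $^1S_0$. For
quarks of equal momentum $p$ its spin projector is
$(\slashed p+m)\gamma_5/\sqrt2$. By $CP$ invariance it annihilates only
into the structure
$\bm n\cdot(\bm\varepsilon_3\times\bm\varepsilon_4)$. The exchange of a
quark of mass $m'$ and momentum $q=(k_4-k_3)/2$ gives
\begin{equation}
\frac{{\rm Tr}[(\slashed p+m)\gamma_5\,\slashed\varepsilon_4
(\slashed q+m')\slashed\varepsilon_3]}{\sqrt2\,(q^2-m'^2)}
=e^{i\phi_0}\,\frac{2\sqrt2\,mk}{m'^2-q^2}\;
\bm n\cdot(\bm\varepsilon_3\times\bm\varepsilon_4),
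\end{equation}
where the phase $\phi_0$ is the same for all channels, including $gg$.
There is one such diagram for $W^+W^-$ and there are two for neutral
bosons. For the tensor in Eq.(\ref{eq:pol}) their sum is
$4\kappa_ie^{i\phi_0}$, with
\begin{equation}
\kappa_{WW}=\frac{1}{\beta_W},\qquad
\kappa_{ZZ}=\frac{2\beta_Z}{1+\beta_Z^2},\qquad
\kappa_{Z\gamma}=\kappa_{\gamma\gamma}=\kappa_{gg}=1.
\label{eq:kappa}
\end{equation}
The phase cancels between production and annihilation. With
$v=\sqrt{E/m}$, the $t\bar t$ cut therefore contributes
$\frac12\cdot\frac{v}{8\pi}\cdot4\cdot4\kappa_i=\kappa_iv/\pi$ to
${\rm Im}\,T$. Coulomb exchange and the top width replace $iv$ by
${\cal G}$ \cite{FK,KY,KKS}, so that
\begin{equation}
T=\frac{\kappa_i}{\pi}\,\big[{\cal G}+a_i(\theta)\big].
\label{eq:T}
\end{equation}
Here $a_i$ is the rest of the one-loop amplitude at threshold. It also
absorbs the real subtraction constant of ${\cal G}$. Polarization states
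orthogonal to Eq.(\ref{eq:pol}) do not contain ${\cal G}$, and they add
incoherently in the polarization sum.

(b)
Next we list the cuts that can give $a_i$ an imaginary part. There are
none in $\hat t$ or $\hat u$, which are negative. The light-quark cut in
$\hat s$ vanishes, because the gluons in Eq.(\ref{eq:pol}) have equal
helicities and the massless tree amplitude $gg\to q\bar q$ is then zero.
This includes the $b\bar b$ cut of the top--bottom loop. Only the cuts in
$k_3^2$ and $k_4^2$ remain. They are closed if they cross a top line and
absent for a photon, but they are open for $W,Z^0\to q\bar q^{(\prime)}$.%
\footnote{These cuts are present in the full amplitude for four final
leptons, where $k_3^2$ and $k_4^2$ are the squared masses of the lepton
pairs. The boson propagators and decay vertices are common to the
toponium and the continuum and give no relative phase.}

For $\gamma\gamma$ no cut is left. The same holds for $Z^0H$, where the
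resonant $Z^0$ is longitudinal. In that process the boxes contain only top
quarks, and massless quarks enter only the $ggZ^*$ triangle, whose
$\hat s$ cut vanishes. Hence $b_{\gamma\gamma}=b_{ZH}=0$.

(c)
Consider the cut in $k_3^2$ for one massless Dirac fermion, with cut
momenta $l+l'=k_3$. Its integrand is the product of the tree amplitudes
for $gg\to q\bar qV_4$ and $q\bar q\to V_3$. The color trace makes the
gluons act like photons. Take first
$\bm\varepsilon_{1,2}=(\hat{\bm x}\mp i\hat{\bm y})/\sqrt2$. For one quark
chirality, the known equal-helicity amplitude \cite{BGK,MP} and the vertex
are
\begin{equation}
{\cal A}_{gg\to q\bar qV_4}={\cal S}_1{\cal S}_2\,
\frac{\langle l|\slashed\varepsilon_4\slashed k_4|l\rangle}{\langle l\,l'\rangle},
\qquad
{\cal A}_{q\bar q\to V_3}=\langle l'|\slashed\varepsilon_3|l]
=\frac{\langle l'|\slashed\varepsilon_3\slashed k_3|l'\rangle}{\langle l\,l'\rangle},
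\label{eq:trees}
\end{equation}
where ${\cal S}_j=(\varepsilon_j\cdot l)/(p_j\cdot l)
-(\varepsilon_j\cdot l')/(p_j\cdot l')$. The first formula is exact. Its
sign and normalization are fixed by the soft limit $k_4\to-l-l'$, in which
it becomes ${\cal S}_1{\cal S}_2\langle l|\slashed\varepsilon_4|l']$. The
other chirality follows from $l\leftrightarrow l'$.

Let $w=(l^x+il^y)/(l^0+l^z)$, and define $w'$ in the same way from $l'$.
Then $|l\rangle\propto(1,w)$, and
\begin{equation}
{\cal S}_1{\cal S}_2=-\frac{(w-w')^2}{2m^2ww'},\qquad
\frac{\langle l|\slashed\varepsilon_4\slashed k_4|l\rangle
\langle l'|\slashed\varepsilon_3\slashed k_3|l'\rangle}{\langle l\,l'\rangle^2}
=\frac{[\bm u(w)\cdot\bm F_4]\,[\bm u(w')\cdot\bm F_3]}{(w-w')^2},
\end{equation}
with $\bm u(w)=(1-w^2,\,i+iw^2,\,-2w)$ and
$\bm F_j=E_j\bm\varepsilon_j+i\bm k_j\times\bm\varepsilon_j$.

Put $\bm e_\pm=(\bm e_1\pm i\bm e_2)/\sqrt2$, and call $T_\pm$ the
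amplitude contracted with
$(\bm\varepsilon_3,\bm\varepsilon_4)=(\bm e_\pm,\bm e_\mp)$. Expanding
Eq.(\ref{eq:pol}) in circular polarizations and using the reflection
symmetry gives $T=T_+-T_-$. For $T_\pm$ we have
$\bm F_3=(E_3\pm k)\bm e_\pm$ and $\bm F_4=(E_4\pm k)\bm e_\mp$. Moreover
$\bm u\cdot\bm e_+=-\sqrt2\,wf(w)$ and $\bm u\cdot\bm e_-=\sqrt2\,wh(w)$,
where
\begin{equation}
f(w)=\frac{1+C}{2}\,w-S+\frac{1-C}{2w},\qquad
h(w)=\frac{1-C}{2}\,w+S+\frac{1+C}{2w}.
\label{eq:fh}
\end{equation}
The product of the amplitudes in Eq.(\ref{eq:trees}) is thus
$(E_3\pm k)(E_4\pm k)\,f(w')h(w)/m^2$, up to the exchange
$w\leftrightarrow w'$, which leaves the phase space unchanged. The cut in
$k_4^2$ has the same integrand. Including two chiralities, the factor
$1/2$ of the cutting rule and the phase-space volume $1/8\pi$, we find
\begin{equation}
{\rm Im}\,T_\pm=\frac{(E_3\pm k)(E_4\pm k)}{8\pi m^2}\,(\Omega_3+\Omega_4),
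\qquad \Omega_j=\big\langle f(w')h(w)\big\rangle_j .
\label{eq:Tpm}
\end{equation}
The average is over the isotropic decay $k_j\to l+l'$, and $\Omega_j$ is
omitted for a photon. Since $E_3+E_4=2m$, comparison with Eq.(\ref{eq:T})
gives
\begin{equation}
{\rm Im}\,a_i(\theta)=\frac{n_i\,k}{2m\kappa_i}\,(\Omega_3+\Omega_4).
\label{eq:ima}
\end{equation}

(d)
We now evaluate the average. Let the cut boson have mass $M$, energy
$E_V$ and velocity $\beta\bm n$, and put $k_T=E_V\beta S$ and
$K^\pm=E_V(1\pm\beta C)$. An isotropic decay is uniform in the light-cone
fraction $x=(l^0+l^z)/K^+$ and in an azimuth $\varphi$, with
\begin{equation}
K^+w=k_T+M\sqrt{\frac{1-x}{x}}\,e^{i\varphi},\qquad
K^+w'=k_T-M\sqrt{\frac{x}{1-x}}\,e^{i\varphi}.
\end{equation}
For $k_T\neq0$ all the averages below converge absolutely. Integration
over $\varphi$ gives $\langle w\rangle=k_T/K^+$ and
$\langle ww'\rangle=\langle w\rangle^2$. Since
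$1/w=(l^x-il^y)/(l^0-l^z)$, reversing the beam axis gives
$\langle1/w\rangle=k_T/K^-$ and $\langle1/(ww')\rangle=\langle1/w\rangle^2$.

Only $\langle w'/w\rangle=\langle w/w'\rangle$ fails to factorize. Define
\begin{equation}
x_0=\frac{M^2}{M^2+k_T^2}=\frac{1-\beta^2}{D},\qquad D=1-\beta^2C^2 .
\end{equation}
By the residue theorem, the $\varphi$ average of $w'/w$ is $1$ for $x>x_0$
and $-x/(1-x)$ for $x<x_0$. Therefore
$\langle w'/w\rangle=1+\ln(1-x_0)$, while
$\langle w\rangle\langle1/w\rangle=1-x_0$. Equation (\ref{eq:fh}) also
gives $\langle f\rangle=-(1-\beta)S/D$ and
$\langle h\rangle=(1+\beta)S/D$. Collecting the terms,
\begin{equation}
\Omega(\beta,C)=-\frac{(1-\beta^2)(1-C^2)}{D^2}
+\frac{1+C^2}{2}\,\big[x_0+\ln(1-x_0)\big].
\label{eq:Omega}
\end{equation}
This is even in $\beta$, so it also applies to the boson moving along
$-\bm n$. Both terms are negative. The absorptive part of the continuum is
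thus opposite in sign to that of the toponium at every angle.

The rational part of Eq.(\ref{eq:Omega}) equals
$-\frac12(1-\beta^2)\frac{d}{dC}[C(1-C^2)/D]$ and integrates to zero.
Hence
\begin{equation}
-\frac12\int_{-1}^{1}\Omega\,dC
=\int_0^1\frac{1+C^2}{2}\,\ln\frac{1-\beta^2C^2}{\beta^2(1-C^2)}\,dC
=J(\beta)-J(1)-\frac23\ln\beta^2 ,
\label{eq:avg}
\end{equation}
where an integration by parts gives
\begin{equation}
J(\beta)\equiv\int_0^1\frac{1+C^2}{2}\ln D\,dC
=\frac23\ln(1-\beta^2)+\Big(1+\frac{1}{3\beta^2}\Big)
\Big(\frac{{\rm artanh}\,\beta}{\beta}-1\Big)-\frac19
\end{equation}
and $J(1)=\frac43\ln2-\frac{13}{9}$. The right side of Eq.(\ref{eq:avg})
is the function $\omega(\beta)$ of Eq.(\ref{eq:omega}). Write the angular
average of $a_i$ as $A_i-ib_i$. Equations (\ref{eq:kappa}) and
(\ref{eq:ima}) then give Eq.(\ref{eq:b}).

(e)
It remains to form the rates. By the optical theorem and
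$\kappa_{gg}=1$, the rate for producing the $^1S_0$ pair is proportional to
$2\,{\rm Im}\,{\cal G}/\pi$. With the same factor of proportionality, the
rate for channel $i$ is the angular average of $3\xi_t^2\Phi_i|T|^2$. Here
$3$ is the number of colors, and $\Phi_i=k/(8\pi m)$ is halved for
identical bosons. This proves Eqs.(\ref{eq:spectrum}) and (\ref{eq:eps}),
with
\begin{equation}
c_i=\frac{12}{\pi}\,\xi_t^2\,\kappa_i^2\,\Phi_i .
\label{eq:ci}
\end{equation}
For $Z^0H$ the prefactor $c_{ZH}/8$ is fixed by the limit of an isolated
narrow pole. There $|{\cal G}|^2=2\rho_1\,{\rm Im}\,{\cal G}$, and this
term must reproduce ${\cal B}r_i=c_i\rho_1/4$.

Up to a constant, the bracket in Eq.(\ref{eq:spectrum}) is
\begin{equation}
\big[{\cal G}(E+i\Gamma_t)+A_i-ib_i\big]\,
\big[{\cal G}(E-i\Gamma_t)+A_i+ib_i\big].
\end{equation}
We define the $\eta_t$ contribution as the sum of its principal parts at
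the poles $E=E_1\mp i\Gamma_t$, which is
\begin{equation}
\frac{2|R_S(0)|^2}{m^2}\;
\frac{(\bar\rho-b_i)\,\Gamma_t
+[A_i+{\rm Re}\,{\cal G}(E_1+2i\Gamma_t)]\,(E_1-E)}
{(E-E_1)^2+\Gamma_t^2}.
\end{equation}
The second term is odd about $E_1$ and adds no events to a symmetric
window. The same operation applied to ${\rm Im}\,{\cal G}$ in
Eq.(\ref{eq:tt}) gives
$|R_S(0)|^2\Gamma_t/\{m^2[(E-E_1)^2+\Gamma_t^2]\}$, whose area corresponds
to $N_{\eta_t}$. The ratio of the two Lorentzians is Eq.(\ref{eq:yield}),
which completes the derivation.

Both parts of the amplitude can be checked against known results. For the
toponium part, Eq.(\ref{eq:ci}) reproduces the diboson widths in
Eq.(\ref{eq:c}). For example, $\xi_t=\pi\alpha_W$ gives
$c_{WW}=3\alpha_W^2/2\beta_W$.

For the continuum, $T_+$ must reduce to the light-by-light amplitude as
$M\to0$. With unit couplings, the double-logarithmic part of that
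amplitude is $(1+C^2)B/4\pi^2$, where
$B=-\frac12[\ln^2(\hat t/\hat u)+\pi^2]$ \cite{GPR}. For two bosons of
mass $M$, $B$ is replaced by the box function \cite{BDK}
\begin{equation}
B={\rm Li}_2\Big(1-\frac{M^4}{\hat t\hat u}\Big)
-2\,{\rm Li}_2\Big(1-\frac{M^2}{\hat t}\Big)
-2\,{\rm Li}_2\Big(1-\frac{M^2}{\hat u}\Big)
-\frac12\ln^2\frac{\hat t}{\hat u}.
\end{equation}
Continuing it from negative $M^2$ to $M^2+i0$ gives
\begin{equation}
{\rm Im}\,B=2\pi\ln\frac{\hat t\hat u-M^4}{(M^2-\hat t)(M^2-\hat u)}
=2\pi\ln(1-x_0).
\end{equation}
The coefficient of $\ln(1-x_0)$ in ${\rm Im}\,T_+$ must therefore tend to
$(1+C^2)/2\pi$, as it does in Eqs.(\ref{eq:Tpm}) and (\ref{eq:Omega}).
This confirms the sign and normalization of the only term that survives
the angular integration.

A potential is needed only for $\bar\rho$. For $V(r)=-C_F\alpha_s/r$ with
$C_F=4/3$, one has $E_1=-m(C_F\alpha_s)^2/4$ and
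$|R_S(0)|^2=(C_F\alpha_sm)^3/2$. The Coulomb Green function \cite{FK,BKS}
gives
\begin{equation}
\bar\rho=C_F\alpha_s\Big[-{\rm Im}\frac{1}{2\nu}+\arg\nu
+\sum_{n=1}^{\infty}\frac{{\rm Im}\,\nu}{|n-\nu|^2}\Big],\qquad
\nu=\Big(1-\frac{i\Gamma_{\eta_t}}{|E_1|}\Big)^{-1/2}.
\label{eq:rho}
\end{equation}
For a direct comparison we keep $\Gamma_{\eta_t}=3$ GeV and
$N_{\eta_t}=2\times10^7$ from Ref.~\cite{Yang1}, and we use two values of
the Coulomb coupling. Set I has $\alpha_s(m_t)=0.1076$, which corresponds
to the widths of that paper.%
\footnote{The $W^+W^-$ entry is an exception. The table of
Ref.~\cite{Yang1} has $\Gamma_{WW}/\Gamma_{\gamma\gamma}=10.5$, which
corresponds to a factor $\beta_W$ in place of $1/\beta_W$. The formula
printed there agrees with Eq.(\ref{eq:c}) and gives $13.4$.}
It gives $\nu=0.427+0.319i$, $\rho_1=0.085$ and $\bar\rho=0.318$. Set II
has $\alpha_s=0.140$, the value at the Bohr scale
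$C_F\alpha_sm\approx32$ GeV. It gives $\nu=0.570+0.352i$, $\rho_1=0.187$
and $\bar\rho=0.452$. The remaining inputs and the results are collected
in Tables~\ref{tab:coef} and \ref{tab:events}.

\begin{table}[ht]
\caption{Coefficients that do not depend on the potential. The inputs are
$m_t=172.57$ GeV, $m_W=80.3692$ GeV, $m_Z=91.188$ GeV, $m_H=125.20$ GeV,
$\alpha_{\rm em}=1/128$ and $\sin^2\theta_W=0.23129$ \cite{PDG}. The
velocity of the cut boson is $\beta$.}
\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
channel & $c_i$ & $n_i$ & $\beta$ & $\omega(\beta)$ & $b_i$ & $\epsilon_i$\\ \hline
$W^+W^-$ & $1.934\times10^{-3}$ & $2$ & $0.8849$ & $0.3799$ & $0.595$ & $2.88\times10^{-4}$\\
$Z^0Z^0$ & $9.84\times10^{-5}$ & $5.867$ & $0.8490$ & $0.4720$ & $2.383$ & $5.86\times10^{-5}$\\
$Z^0\gamma$ & $3.13\times10^{-5}$ & $4.707$ & $0.8695$ & $0.4199$ & $0.919$ & $7.19\times10^{-6}$\\
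$\gamma\gamma$ & $1.447\times10^{-4}$ & -- & -- & -- & $0$ & $0$\\
$Z^0H$ & $8.65\times10^{-3}$ & -- & -- & -- & $0$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[ht]
\caption{Event numbers before boson decays and cuts: the usual estimate
$N_{\eta_t}{\cal B}r_i$, the absorptive interference of Eq.(\ref{eq:eps}),
and the net yield $N_i$ of Eq.(\ref{eq:yield}).}
\label{tab:events}
\begin{ruledtabular}
\begin{tabular}{crrrrr}
channel & $N_{\eta_t}{\cal B}r_i$ (I) & $N_{\eta_t}{\cal B}r_i$ (II)
& $-N_{\eta_t}\epsilon_i$ & $N_i$ (I) & $N_i$ (II)\\ \hline
$W^+W^-$ & $820$ & $1810$ & $-5750$ & $-2680$ & $-1380$\\
$Z^0Z^0$ & $42$ & $92$ & $-1170$ & $-1020$ & $-950$\\
$Z^0\gamma$ & $13$ & $29$ & $-144$ & $-94$ & $-73$\\
$\gamma\gamma$ & $61$ & $135$ & $0$ & $230$ & $330$\\
$Z^0H$ & $3700$ & $8100$ & $0$ & $13800$ & $19600$
\end{tabular}
\end{ruledtabular}
\end{table}

These numbers lead to the following comments.

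(1)
For $W^+W^-$, the loss $\epsilon_{WW}$ is $7.0$ times the branching ratio
of set I and $3.2$ times that of set II. It is as large as the largest
branching ratio in Refs.~\cite{Yang1,Bai,Yang2}. With
${\cal B}r(W\to\ell\nu)=11\%$ for each of $\ell=e,\mu$, the usual estimate
is $40$ dilepton events for set I and $88$ for set II. The absorptive
interference removes about $280$. The net yields, which also include the
overlap described in the next comment, are about $-130$ and $-70$.

(2)
The difference $\bar\rho-\rho_1$ is positive. It comes from the
interference of the ground state with the excited levels and the
$t\bar t$ continuum. If the $\eta_t$ is instead treated as an isolated
resonance, the yield is $N_{\eta_t}({\cal B}r_i-\epsilon_i)$, and the
dilepton deficits grow to about $240$ and $190$ events. Since the levels
overlap, assigning events to one of them requires a definition, and we
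have used the pole residue. Equations (\ref{eq:spectrum}) and
(\ref{eq:eps}) do not depend on this choice.

(3)
The sign of the net $W^+W^-$ yield is that of $\bar\rho-0.595$. Equation
(\ref{eq:rho}) gives $\bar\rho=0.56$ at $\alpha_s=0.16$ and $0.62$ at
$\alpha_s=0.17$. For the effective coupling $0.189$ of Ref.~\cite{Bai} it
gives $0.75$. An excess then survives, but it is only one third of the
usual estimate. The $Z^0Z^0$ yield is negative by a wide margin for all
these couplings.

(4)
The loss is not isotropic. For $W^+W^-$ the local coefficient
$-{\rm Im}\,a=-2\beta_W^2\Omega$ equals $0.36$, $0.44$ and $0.92$ at
$|\cos\theta|=0$, $0.5$ and $0.9$. For set II the deficit thus comes from
the forward region, and a small excess remains at central angles. Any cut
on $\theta$ can be included with Eq.(\ref{eq:Omega}).

(5)
The $Z^0H$ channel has no absorptive loss at this order, and its pole
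yield exceeds the usual estimate by the factor $\bar\rho/\rho_1$. With
${\cal B}r(Z^0\to\ell^+\ell^-)=3.4\%$ per flavor, it corresponds to about
$900$ to $1300$ $\ell^+\ell^-H$ events.

(6)
We have not calculated the constants $A_i$. They drop out of the yield but
are needed for the full line shape. We have also not included the hard QCD
corrections. Those to the widths are sizable \cite{KP,Jia}, and using them
consistently requires the two-loop continuum, whose additional phase
\cite{DS,CCHL} may shift $b_i$ appreciably. The net $W^+W^-$ yield is a
difference of comparable terms, so its sign is established here only at
leading order. The event numbers also do not imply observability, which
depends on the large $q\bar q$ backgrounds and on the mass resolution.

In summary, the number of $W^+W^-$ events due to the toponium is not given
by its production rate times its branching ratio. The light-quark
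continuum has a one-loop absorptive part in the polarization state of the
$\eta_t$, and the resulting interference removes
$\frac34\alpha_W^2\beta_W\omega(\beta_W)=2.9\times10^{-4}$ $W$ pairs for
each color-singlet $^1S_0$ top pair produced near threshold. At leading
order, with the Coulomb coupling taken at either the top mass or the Bohr
scale, the $\eta_t$ pole gives a net deficit in the $W^+W^-$, $Z^0Z^0$ and
$Z^0\gamma$ channels. Among the diboson channels with a massive boson,
only $Z^0H$ keeps an excess.

\end{document}
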